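\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Automorphisms and unique factorization of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Skolem-Noether theorem is proved for the free algebra $R$ of finite rank at least two. If $S$ is any algebra with trivial center, then every automorphism of $R\otimes S$ is composed of an inner automorphism, automorphisms of $R$ and $S$, and at most one flip. Moreover, $R\otimes S\cong R\otimes S'$ implies $S\cong S'$ for all algebras $S$ and $S'$. Both statements are false in rank one. A weaker form of this rigidity holds far more generally. Any two tensor factorizations of a centrally closed prime algebra with a character have a common refinement, and automorphisms permute the indecomposable factors up to an automorphism that fixes every rational ideal. Modulo simple factors, the refinement theorem holds for every countably generated primitive complex algebra.
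\end{abstract}

\maketitle

\section{Introduction}

Throughout, algebras are associative and unital over a field $F$, and subalgebras and homomorphisms are unital. An algebra is {\bf central} if its center is $F$, and a {\bf character} is a homomorphism to $F$.

How are the automorphisms of $R\otimes S$ related to those of $R$ and $S$? The corresponding question for derivations has a general answer \cite{Bre}. For automorphisms, Bre\v sar, Hanselka, Klep and Vol\v ci\v c \cite{BHKV} regard a general answer as out of reach, since the question includes the automorphisms of polynomial algebras. They answer it when $R$ is a finite-dimensional central simple algebra and $S$ is a Skolem-Noether algebra, for instance a semilocal algebra or a free algebra: every automorphism is then an automorphism of $S$ followed by an inner one.

Here we allow both factors to be infinite-dimensional. The first theorem answers the question when $R$ is a free algebra and $S$ is an arbitrary central algebra. If $S=R_1\otimes S_0$ with $R_1\cong R$, then an automorphism of $R\otimes R_1\otimes S_0$ of order two that exchanges $R$ with $R_1$ and fixes $S_0$ pointwise is called a {\bf flip} of $R\otimes S$.

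\begin{theorem}\label{t:free}
Let $R=F\langle x_1,\dots,x_n\rangle$ with $n\ge2$.
\begin{enumerate}
\item[(a)] If $S$ and $S'$ are any algebras with $R\otimes S\cong R\otimes S'$, then $S\cong S'$.
\item[(b)] If $S$ is central, then every automorphism of $R\otimes S$ has the form
$$\iota\circ\tau\circ(\alpha\otimes\beta),$$
where $\iota$ is inner, $\tau$ is a flip or the identity, $\alpha\in\Aut R$ and $\beta\in\Aut S$.
\item[(c)] If $S$ is a domain with center $Z$, then every automorphism of $R\otimes S$ has the form $\tau\circ\gamma\circ({\rm id}\otimes\beta)$, where $\tau$ and $\beta$ are as above and $\gamma$ is the $S$-linear extension of a $Z$-algebra automorphism of $Z\langle x_1,\dots,x_n\rangle$.
\end{enumerate}
\end{theorem}

In (a) and (b) there is no finiteness or semiprimeness assumption on $S$. For $n=1$, statement (a) is the problem of uniqueness of the coefficient ring \cite{CE}, to which Hochster gave a counterexample \cite{Hoc}. Statement (b) fails for $n=1$ as well: on the tensor product of $F[x_1]$ and $F\langle y,z\rangle$, send $y$ to $y+x_1$ and fix $x_1$ and $z$.

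The second theorem concerns general algebras. Following \cite{Lor}, an algebra is {\bf rational} if it is prime and its extended centroid is $F$. An ideal is rational if the quotient by it is, and $\Rat A$ denotes the set of rational ideals of $A$, ordered by inclusion. Let $\Aut_0A$ be the normal subgroup of $\Aut A$ consisting of the automorphisms that map every rational ideal onto itself. It contains the inner automorphisms. Like them, its elements fix the isomorphism class of every finite-dimensional absolutely simple module.

\begin{definition}
A nonzero algebra $A$ is {\bf linked} if its rational ideals intersect in zero and the poset $\Rat A$ is connected.
\end{definition}

Every rational algebra is linked, because $0$ is then the least element of $\Rat A$. Examples are free algebras of rank at least two, group algebras of groups whose nontrivial conjugacy classes are infinite, and all countably generated primitive complex algebras.

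\begin{theorem}\label{t:general}
Let $R_1,\dots,R_k\ne F$ be linked algebras, each having a character and no nontrivial tensor factorization. Let $A=R_1\otimes\cdots\otimes R_k$. Then every other factorization of $A$ of this kind is, up to order, the image of the given one under an element of $\Aut_0A$. Consequently,
$$\Aut A=\Aut_0A\cdot\Gamma,$$
where $\Gamma$ is generated by $\Aut R_1\times\cdots\times\Aut R_k$ and the permutations of isomorphic factors.
\end{theorem}

The characters can be dropped at the price of working modulo simple tensor factors (Theorems \ref{t:refine} and \ref{t:unique}). These results say nothing about commutative or simple algebras, and they do not compute $\Aut_0A$ in general. That group can contain outer automorphisms that mix the factors (Example \ref{ex:weyl}).

Unique tensor factorization and cancellation have been studied for local and finite-dimensional algebras \cite{Hor,Nus,Sak} and for Hopf algebras \cite{KS}. Ozawa and Popa \cite{OP} proved unique prime factorization for certain II$_1$ factors. Automorphism groups of tensor products have been computed for particular families, such as tensor powers of $F\langle x,y\rangle/(yx-1)$ \cite{Bav} and algebras controlled by a discriminant \cite{CPWZ}. Theorem \ref{t:general} rests on two classical tools, Martindale's theory of the extended centroid \cite{Mar} and Hashimoto's refinement theorem for connected posets \cite{Has}.

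\subsection*{Main results and guide to the paper}
Section \ref{s:prelim} identifies $\Rat(R\otimes S)$ with $\Rat R\times\Rat S$. Section \ref{s:basic} proves the form of Hashimoto's theorem that we need, and Section \ref{s:unique} derives refinement, cancellation and Theorem \ref{t:general}. Theorem \ref{t:free} takes three steps. Section \ref{s:prime} shows that two free tensor factors of a prime algebra have only two possible relative positions. Section \ref{s:arb} extends this to all algebras (Theorem \ref{t:dichotomy}). Section \ref{s:sn} constructs the conjugating element. In Section \ref{s:group} we show, for a large class of infinite groups, that tensor factorizations of the group algebra come from the group.

\section{Preliminaries}\label{s:prelim}

We write $A=R\otimes S$ when $R$ and $S$ are commuting subalgebras of $A$ and multiplication $R\otimes S\to A$ is bijective. By \cite[Theorem 1]{Mar}, a prime algebra $A$ is rational if and only if
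\begin{equation}\label{e:mar}
axb=bxa\ \text{ for all }x\in A\quad\Longrightarrow\quad a,b\text{ are linearly dependent.}
\end{equation}
If $A$ is prime with extended centroid $K$, then its central closure $AK$ is a rational $K$-algebra. Simple central algebras are rational, and all primitive ideals of a countably generated complex algebra are rational. For these facts see \cite[Section 1]{Lor}.

\begin{example}
A free algebra of rank at least two is rational. Indeed, suppose that independent $a,b$ satisfy the identity in \eqref{e:mar}. After subtracting a multiple of one from the other, their leading words $v,w$ in the degree-lexicographic order are distinct, say $|v|\le|w|$. From $vx_iw=wx_iv$ we get $|v|<|w|$, and then $w$ begins with both $vx_1$ and $vx_2$, which is absurd.

If all nontrivial conjugacy classes of a group $G$ are infinite, then $F[G]$ is rational. Indeed, by B.~H.~Neumann's lemma $G$ is not a finite union of cosets of subgroups of infinite index. So for each finite $H\subseteq G$ there is $g\in G$ such that the products $hgk$ with $h,k\in H$ are distinct. If $H$ contains the supports of $a$ and $b$, then $agb=0$ gives $a\otimes b=0$, and $agb=bga$ gives $a\otimes b=b\otimes a$.
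\end{example}

The next lemma is essentially known, cf.~\cite[Section 1]{Lor}.

\begin{lemma}\label{l:rat}
\begin{enumerate}
\item[(a)] If $R$ is rational, then every nonzero ideal of $R\otimes S$ contains some $r\otimes s\ne0$.
\item[(b)] If $R$ is rational and $S$ is prime (rational), then $R\otimes S$ is prime (rational).
\item[(c)] If a rational algebra $A$ is generated by commuting subalgebras $R$ and $S$, then both are rational and $A=R\otimes S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $t=\sum_{i=1}^m r_i\otimes s_i\ne0$ in the ideal with $m$ minimal. Then $r_1xt-txr_1=0$ for all $x\in R$. By \eqref{e:mar} each $r_i$ is a multiple of $r_1$.

(b) Primeness follows from (a). Let $S$ be rational and let $q$ lie in the extended centroid of $R\otimes S$. By (a) there is $r\otimes s\ne0$ such that $t=q(r\otimes s)\in R\otimes S$. We have $rxt=txr$ for $x\in R$ and $syt=tys$ for $y\in S$. By \eqref{e:mar}, $t$ is a scalar multiple of $r\otimes s$, so $q\in F$.

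(c) For $a,b\in R$, each of the identities $axb=0$ and $axb=bxa$ holds for all $x\in A$ once it holds for all $x\in R$. So $R$ is rational, and likewise $S$. If $R\otimes S\to A$ had a kernel, (a) would give nonzero $r\in R$ and $s\in S$ with $rAs=0$.
\end{proof}

Apply (b) and (c) to quotients. For arbitrary algebras $R$ and $S$ we obtain an isomorphism of posets
\begin{equation}\label{e:prod}
\Rat R\times\Rat S\longrightarrow\Rat(R\otimes S),\qquad(\fp,\fq)\longmapsto\fp\otimes S+R\otimes\fq,
\end{equation}
which we treat as an identification. For nonempty $X\subseteq\Rat A$ put $A_X=A/\bigcap_{\fp\in X}\fp$. The natural map $(\prod U_i)\otimes(\prod V_j)\to\prod(U_i\otimes V_j)$ is injective for all vector spaces $U_i,V_j$. Therefore
\begin{equation}\label{e:rect}
(R\otimes S)_{X\times Y}=R_X\otimes S_Y.
\end{equation}
In particular, $R\otimes S$ is linked if and only if $R$ and $S$ are.

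\section{Basic lemma}\label{s:basic}

The content of this section is due to Hashimoto \cite{Has}. Let a connected poset be written as a product in two ways, $P=X\times Y=X'\times Y'$. The sets $X\times\{y\}$ are called {\bf rows}. A pair of comparable points in a row is a {\bf step of type 1} if their $Y'$-coordinates agree, and a {\bf step of type 2} if their $X'$-coordinates agree.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] Any two points of a row are joined by a sequence of steps.
\item[(b)] If $(a,y),(b,y)$ is a step, then $(a,z),(b,z)$ is a step of the same type for all $z\in Y$.
\item[(c)] Every row has the form $X_0'\times Y_0'$ with $X_0'\subseteq X'$ and $Y_0'\subseteq Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $X$ is connected, it suffices to join two points $u\le v$ of a row. The point with the $X'$-coordinate of $v$ and the $Y'$-coordinate of $u$ lies between them. So it lies in the same row, and it forms a step with each of them.

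(b) Let $a\le b$. As $Y$ is connected, we may assume that $y$ and $z$ are comparable, and by duality that $y\le z$. Then $(b,z)$ is the join of $(a,z)$ and $(b,y)$. A join in $X'\times Y'$, when it exists, is taken coordinatewise. Suppose the step has type 1. The $Y'$-coordinate of $(b,y)$ equals that of $(a,y)$, which is at most that of $(a,z)$. Hence $(b,z)$ and $(a,z)$ have the same $Y'$-coordinate. Type 2 is treated in the same way.

(c) Fix $v$ in the row. Let $g(u)$ be the point with the $X'$-coordinate of $u$ and the $Y'$-coordinate of $v$. We must show that $g$ maps the row into itself. We have $g(v)=v$, and $g$ is constant on steps of type 2. The definition of a step of type 1 is symmetric in the two decompositions. So by (b), applied to $X'\times Y'$, the map $g$ takes steps of type 1 to steps of type 1. Now use (a).
\end{proof}

\section{Unique factorization}\label{s:unique}

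Let $\cC$ be one of the following three classes: the class consisting of $F$ alone, the finite-dimensional central simple algebras, or the simple central algebras of any dimension. Each is closed under tensor products and tensor factors. Call an algebra {\bf pointed} if it has a quotient in $\cC$. Write $R\sim R'$ if $R\otimes C\cong R'\otimes C'$ for some $C,C'\in\cC$. For the first class, pointed means having a character and $\sim$ is isomorphism. For the third class, every nonzero countably generated complex algebra is pointed.

\begin{theorem}\label{t:refine}
Let $A=R_1\otimes R_2=R_1'\otimes R_2'$ be linked and pointed. Then there are linked pointed quotients $A_{ij}$ of $A$ such that
$$R_i\sim A_{i1}\otimes A_{i2},\qquad R_j'\sim A_{1j}\otimes A_{2j}\qquad(i,j=1,2).$$
\end{theorem}

\begin{proof}
Choose $\fm=(\fm_1,\fm_2)=(\fm_1',\fm_2')\in\Rat A$ with $A/\fm\in\cC$. The algebras $R_i/\fm_i$ and $R_j'/\fm_j'$ lie in $\cC$. Consider the axes
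$$L_1=\Rat R_1\times\{\fm_2\},\qquad L_2=\{\fm_1\}\times\Rat R_2$$
through $\fm$, and the axes $L_1',L_2'$ of the second factorization. Put $A_{ij}=A_{L_i\cap L_j'}$. By Lemma \ref{l:basic}(c), $L_1=X_1\times X_2$ with $\fm_j'\in X_j\subseteq\Rat R_j'$. Hence \eqref{e:rect} gives
$$R_1\otimes(R_2/\fm_2)=A_{L_1}=(R_1')_{X_1}\otimes(R_2')_{X_2}.$$
Since $L_1\cap L_1'=X_1\times\{\fm_2'\}$, the same formula gives $A_{11}\sim(R_1')_{X_1}$. Likewise $A_{12}\sim(R_2')_{X_2}$. Thus $R_1\sim A_{11}\otimes A_{12}$, and so $A_{11}$ and $A_{12}$ are linked and pointed. The other three relations follow by symmetry.
\end{proof}

A linked pointed algebra $R$ is {\bf indecomposable} if $R\notin\cC$, and $R\sim B_1\otimes B_2$ implies that $B_1$ or $B_2$ lies in $\cC$.

\begin{corollary}
Let $R,S,S'$ be linked and pointed, with $R$ indecomposable. If $R\otimes S\sim R\otimes S'$, then $S\sim S'$.
\end{corollary}

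\begin{proof}
Theorem \ref{t:refine} yields $A_{11}\otimes A_{12}\sim R\sim A_{11}\otimes A_{21}$, $S\sim A_{21}\otimes A_{22}$ and $S'\sim A_{12}\otimes A_{22}$. If $A_{11}\in\cC$, then $A_{12}\sim R\sim A_{21}$. Otherwise $A_{12},A_{21}\in\cC$.
\end{proof}

If $R\notin\cC$ is linked and pointed, then $\Rat R$ contains two distinct comparable elements. So by \eqref{e:prod}, a linked pointed algebra whose chains of rational ideals have bounded length is equivalent under $\sim$ to a finite product of indecomposable algebras. Uniqueness needs no such condition.

\begin{theorem}\label{t:unique}
Let $A=R_1\otimes\cdots\otimes R_k=R_1'\otimes\cdots\otimes R_l'$, where all factors are linked, pointed and indecomposable. Then $k=l$, and after renumbering there are isomorphisms
$$\alpha_i:R_i\otimes C_i\to R_i'\otimes C_i'\qquad(C_i,C_i'\in\cC)$$
with the following property. If $\theta_i:\Rat R_i\to\Rat R_i'$ is induced by $\alpha_i$, then
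$$\sum_i\fp_iA=\sum_i\theta_i(\fp_i)A\qquad\text{for all }\fp_i\in\Rat R_i.$$
\end{theorem}

\begin{proof}
Choose $\fm$ as before, and let $L_i$ and $L_j'$ be the axes through $\fm$. None of them is a single point. Apply Theorem \ref{t:refine} to the factorization of $A$ into $R_i$ and the rest, and the one into $R_j'$ and the rest. Since $R_i$ is indecomposable, one of the sets $X_1,X_2$ in its proof is a single point. That is, either the $j$th primed coordinate is constant on $L_i$, or $L_i\subseteq L_j'$. The latter must occur for some $j$. By symmetry $L_j'$ lies in an unprimed axis, which can only be $L_i$. Hence $k=l$, and we may assume that $L_i=L_i'$.

Let $\alpha_i$ be the identification of the two descriptions of $A_{L_i}=A_{L_i'}$ given by \eqref{e:rect}. By Lemma \ref{l:basic}(a) and (b), on every line parallel to $L_i$ only the $i$th primed coordinate varies. Hence the $i$th primed coordinate of a point of $\Rat A$ is a function of its $i$th unprimed coordinate alone. Restricting to $L_i$ shows that this function is $\theta_i$.
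\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Apply Theorem \ref{t:unique} with $\cC=\{F\}$. Then $\psi=\alpha_1\otimes\cdots\otimes\alpha_k$ is an automorphism of $A$ that maps $R_i$ onto $R_i'$ and belongs to $\Aut_0A$. If the second factorization is the image of the first under $\varphi\in\Aut A$, then $\psi^{-1}\varphi$ permutes the subalgebras $R_i$, so it lies in $\Gamma$.
\end{proof}

The automorphism $(x,y)\mapsto(x,x+y)$ of $F[x]\otimes F[y]$ shows that connectedness is needed. The isomorphism $\mathbb H\otimes\mathbb H\cong M_2(\mathbb R)\otimes M_2(\mathbb R)$ shows that $\sim$ cannot be replaced by $\cong$ in Theorem \ref{t:refine}. Finally, $\Aut_0A$ cannot be replaced by the group of inner automorphisms.

\begin{example}\label{ex:weyl}
Let $W=F\langle x,y\rangle/(yx-xy-1)$ in characteristic $0$, and let $R=F+xW$. This is a domain with a character. It is rational by \eqref{e:mar}, because $W$ is. As $W$ is simple, $xW$ is the only nontrivial ideal of $R$, so $R$ is indecomposable. The inner derivation of $A=R\otimes R$ given by $x\otimes x$ is locally nilpotent. Its exponential preserves all ideals and sends $xy\otimes1$ to $xy\otimes1-x\otimes x$, which lies in neither factor. On the other hand, all units of $A$ are scalars.
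\end{example}

\section{Free factors of prime algebras}\label{s:prime}

A {\bf frame} of an algebra $A$ is a factorization $A=R\otimes S$ in which $R=F\langle x_1,\dots,x_n\rangle$ with $2\le n<\infty$. Let $\fm$ be the ideal of $R$ generated by the $x_i$. Put $N=\fm\otimes S$, and let $\eps:A\to S$ be the projection with kernel $N$. Each $a\in A$ can be written uniquely as
$$a=\eps(a)+\sum_jx_j\partial_j(a),$$
and
\begin{equation}\label{e:leib}
\partial_j(ab)=\eps(a)\partial_j(b)+\partial_j(a)b.
\end{equation}
In this section and the next two we compare a frame with a second frame $A=R'\otimes S'$. Its data are denoted by $n',x_i',\fm',N',\eps'$. The algebras $A$, $S$ and $S'$ have the same center $Z$.

\begin{definition}
The pair of frames is {\bf parallel} if $A=S'\oplus N$, and {\bf transversal} if $N=R'\otimes(N\cap S')$.
\end{definition}

If $\eps(S')=S$, then the elements $z_i=\eps(x_i')$ commute with $S$, so they lie in $Z$. Whenever they lie in $Z$, replacing $x_i'$ by $x_i'-z_i$ gives a frame with the same $S'$ and with $N'\subseteq N$. The pair is parallel exactly when this inclusion is an equality.

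To test transversality, write
\begin{equation}\label{e:coef}
x_i=\sum_w w\,s_{iw}\qquad(s_{iw}\in S'),
\end{equation}
where $w$ runs over words in the $x_j'$. The pair is transversal if and only if the finitely many elements $\eps(s_{iw})$ are zero.

\begin{lemma}\label{l:split}
Let $\fa_1,\fa_2$ be ideals of $R$ with $\fa_1+\fa_2=\fm$ and $\fa_1\fa_2=\fa_2\fa_1=\fa_1\cap\fa_2$. Then $\fa_1=0$ or $\fa_2=0$.
\end{lemma}

\begin{proof}
Let $V$ be the span of the $x_j$, and let $V_i\subseteq V$ consist of the linear parts of the elements of $\fa_i$. Then $V_1+V_2=V$, and comparing quadratic parts gives $V_1V_2=V_2V_1$. So either one $V_i$ is zero or $V_1=V_2$. In both cases we may assume that $V_1=V$. Then $\fm=\fa_1+\fm^2=\fa_1+\fm\fa_2$, and therefore $\fa_2=(\fa_1\cap\fa_2)+\fm\fa_2=\fm\fa_2$. Thus $\fa_2=0$.
\end{proof}

\begin{proposition}\label{p:prime}
Every pair of frames of a prime algebra is parallel or transversal.
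\end{proposition}

\begin{proof}
Assume first that $A$ is rational. By Lemma \ref{l:rat}, so are $S$, $S'$ and the ideal $N$. By \eqref{e:prod},
$$N=\fa'\otimes S'+R'\otimes\fb'$$
for some rational ideals $\fa'$ and $\fb'$. The two summands are rational ideals of $A$ that meet $S$ in zero. Hence they equal $\fa_1\otimes S$ and $\fa_2\otimes S$ for some ideals $\fa_1,\fa_2$ of $R$. Their intersection and both of their products equal $\fa'\otimes\fb'$. So Lemma \ref{l:split} shows that $\fa'=0$ or $\fb'=0$. If $\fa'=0$, the pair is transversal.

Let $\fb'=0$, and put $C=R'/\fa'$ and $B=A/N=C\otimes S'$. As $B$-bimodules,
\begin{equation}\label{e:conormal}
B^n\cong N/N^2\cong(\fa'/\fa'^2)\otimes S'.
\end{equation}
We use the exact sequence of $C$-bimodules
\begin{equation}\label{e:lewin}
0\to\fa'/\fa'^2\to(C\otimes C)^{n'}\to C\otimes C\to C\to0,
\end{equation}
which goes back to Lewin \cite{Lew}. It arises by computing ${\rm Tor}^{R'}(C,C)$ from the free resolution $0\to(R'\otimes C)^{n'}\to R'\otimes C\to C\to0$.

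By \eqref{e:conormal}, $\fa'/\fa'^2$ has a nonzero element commuting with $C$. Hence so does $C\otimes C$, say $\sum a_i\otimes b_i$ with the $b_i$ independent. The $a_i$ span a nonzero finite-dimensional left ideal, on which the prime algebra $C$ acts faithfully. So $C$ is central simple of some finite dimension $d$. Every $C$-bimodule is then a direct sum of copies of $C$, and \eqref{e:lewin} gives $\fa'/\fa'^2\cong C^{(n'-1)d+1}$. Comparing the spaces of elements that commute with $B$ in \eqref{e:conormal}, we get
$$n=(n'-1)d+1.$$

Suppose that $d>1$, so that $n>n'$. Repeat the argument with the frames exchanged. The analogue of the last equation is impossible, so $N'=R\otimes\fb$ for an ideal $\fb$ of $S$. Then $N'\cap N=N'N$, that is, $\fm'\cap\fa'=\fm'\fa'$. But the left side has codimension at most $d+1$ in $R'$, while $\fm'\fa'=\bigoplus_ix_i'\fa'$ has codimension $n'd+1$. Hence $d=1$, and the pair is parallel.

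Now let $A$ be prime with extended centroid $K$. By Lemma \ref{l:rat}(a), $RK\cong R\otimes K$ is the free $K$-algebra on the $x_i$, and similarly for $R'K$. By Lemma \ref{l:rat}(c),
$$AK=RK\otimes_KSK=R'K\otimes_KS'K$$
are frames of a rational $K$-algebra, and the projection onto $SK$ extends $\eps$. If they are transversal, then all $\eps(s_{iw})$ vanish. If they are parallel, then the $\eps(x_i')$ are central and $S'\cap N=0$. In either case the original pair has the same property.
\end{proof}

\section{Free factors of arbitrary algebras}\label{s:arb}

Call an ideal $J$ of $A$ {\bf common} if $J=R\otimes(J\cap S)=R'\otimes(J\cap S')$. Both frames pass to the quotient by a common ideal. Let $\cN$ be the prime radical of $A$. We use the standard facts that $\cN$ is locally nilpotent, that idempotents lift modulo nil ideals, and that $e\cN e$ is the prime radical of $eAe$ for every idempotent $e$.

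\begin{lemma}\label{l:common}
The minimal prime ideals of $A$, the ideal $\cN$, and the maximal square-zero ideals of $A$ are common.
\end{lemma}

\begin{proof}
It suffices to consider the first frame. If $P$ is prime, then so is $P\cap S$, and hence so is $R\otimes(P\cap S)$ by Lemma \ref{l:rat}(b). This settles the minimal primes and their intersection $\cN$.

Let $J$ be maximal with $J^2=0$, and suppose that $J\ne R\otimes(J\cap S)$. By Lemma \ref{l:rat}(a), $J$ contains some $r\otimes s$ with $r\ne0$ and $s\notin J$. Since $R$ is prime, the ideal $RrR$ has zero left and right annihilators in $A$. From $RrR\otimes s\subseteq J$ we therefore get $sJ=Js=sAs=0$. Then $(J+AsA)^2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:liftpar}
A pair of frames that is parallel modulo $\cN$ is parallel.
\end{lemma}

\begin{proof}
Put $U=\eps(S')$ and $z_i=\eps(x_i')$. The $z_i$ commute with $U$, and together with $U$ they generate $S$. By hypothesis and Lemma \ref{l:common},
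$$S=U+\eps(\cN)=U+S\,\eps(\cN\cap S').$$
Choose a finite set $T\subseteq\eps(\cN\cap S')\subseteq U$ such that all $z_i$ lie in $U+ST$. Since $z_iU=Uz_i\subseteq U+ST$, the space $U+ST$ is a left ideal. It contains $1$, so
$$S=U+ST=U+ST^2=\cdots.$$
As $T^m=0$ for some $m$, we get $U=S$.

We may now translate the $x_i'$ by central elements so that $N'\subseteq N$. The two ideals agree modulo $\cN$, so the first paragraph applies with the frames exchanged. It gives $A=S+N'$, and hence $N=N'$.
\end{proof}

\begin{lemma}\label{l:lifttr}
A pair of frames that is transversal modulo $\cN$ is transversal.
\end{lemma}

\begin{proof}
Suppose not. By Zorn's lemma there is a common ideal that is maximal among those not containing all the $\eps(s_{iw})$. It does not contain $\cN$. Passing to the quotient, we may assume that $A$ is not semiprime, and that the pair is not transversal but becomes so modulo every nonzero common ideal.

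By Lemma \ref{l:common} there is a nonzero common ideal $J=R\otimes I=R'\otimes I'$ with $J^2=0$. Then $N+J=R'\otimes\fb'$ for some ideal $\fb'$ of $S'$, and
\begin{equation}\label{e:NJ}
N\cap J=\fm\otimes I=NJ=(N+J)J=R'\otimes\fb'I'.
\end{equation}
So $\eps$ induces an isomorphism of $R'$-bimodules $R'\otimes(I'/\fb'I')\to I$, where $R'$ acts on $I$ through $\eps$. For $s'\in\fb'$, the element $\eps(s')$ lies in $I$ and commutes with $\eps(R')$. Since $R'$ is central, $\eps(s')\in\eps(I')$. Thus $\fb'=(N\cap S')+I'$, and
$$N=R'\otimes(N\cap S')+(N\cap J).$$
By \eqref{e:NJ} the second summand lies in the first. So the pair is transversal, a contradiction.
\end{proof}

\begin{theorem}\label{t:dichotomy}
For any two frames of an algebra $A$ there is a central idempotent $e$ such that the induced pair is parallel in $eA$ and transversal in $(1-e)A$.
\end{theorem}

\begin{proof}
With the notation of \eqref{e:coef}, put $\xi=\eps\circ\partial_1$ and
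$$\eta=\sum_w\xi(w)\,\eps(s_{1w})\in S.$$
If the pair is transversal, then $\eta=0$. If it is parallel, then $\eps(w)\in Z$ for all $w$, and \eqref{e:leib} gives
$$1=\xi(x_1)=\eta+\xi\Big(\sum_w\eps(w)s_{1w}\Big).$$
The last sum lies in $S'\cap N=0$, so $\eta=1$.

The formation of $\eta$ commutes with quotients by common ideals. By Proposition \ref{p:prime}, $\eta$ is therefore $0$ or $1$ modulo each minimal prime, so its image $\bar\eta$ in $\bar A=A/\cN$ is a central idempotent. In $(1-\bar\eta)\bar A$ all $\eps(s_{iw})$ vanish, because they do so modulo each minimal prime. For the same reason, in $\bar\eta\bar A$ the $\eps(x_i')$ are central and $\eps$ is injective on $S'$. This proves the theorem for $\bar A$.

Lift $\bar\eta$ to idempotents $e\in S$ and $e'\in S'$, and put $f=1-e$. In view of Lemmas \ref{l:liftpar} and \ref{l:lifttr}, it remains to show that $e$ is central. The unit $v=ee'+f(1-e')\in1+\cN$ satisfies $ve'v^{-1}=e$. Conjugating the second frame by $v$ does not change it modulo $\cN$, so for this purpose we may assume that $e=e'$.

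Both frames then induce frames of $eAe$ and of $fAf$. By the two lemmas, the pair is parallel in $eAe$ and transversal in $fAf$. Thus
$$eNe=\sum_i(x_i'-z_i)\,eAe,\qquad fNf=R'\otimes\fb',$$
where the $z_i$ are central in $eS'e$ and $\fb'$ is an ideal of $fS'f$. Let $M=eAf=R'\otimes eS'f$. Both $(eNe)M$ and $M(fNf)$ equal $\fm\otimes eSf$, so
$$\sum_i(x_i'-z_i)M=\fm\otimes eSf=R'\otimes(eS'f)\fb'.$$
The evaluation map $M\to eS'f$, $w(x')\otimes s\mapsto w(z)s$, kills the left side and is the identity on $eS'f$. Hence $(eS'f)\fb'=0$, and so $eSf=0$. Symmetrically $fSe=0$. Thus $e$ is central.
\end{proof}

A flip turns a transversal pair into a parallel one.

\begin{lemma}\label{l:flip}
Let the pair be transversal. Then $S=R_1\otimes S_0$, where $R_1=\eps(R')\cong R'$ and $S_0=\eps(S')$. The frames $A=R_1\otimes(R\otimes S_0)$ and $A=R'\otimes S'$ are parallel.
\end{lemma}

\begin{proof}
The first claim holds because $S\cong A/N=R'\otimes(S'/(N\cap S'))$. Suppose that the second fails. By Theorem \ref{t:dichotomy} we may pass to a nonzero direct factor of $A$ in which the new pair is transversal. There $N$ and the ideal $N_1$ generated by the $\eps(x_i')$ both have the form $R'\otimes\fb'$, and hence so does $N+N_1$. This ideal contains $x_1'$, so it contains $1$. But $A/(N+N_1)\cong S_0\ne0$.
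\end{proof}

\section{A Skolem-Noether theorem for free algebras}\label{s:sn}

The plan of this section resembles that of \cite[Lemma 4.1]{BHKV}: we first find an intertwiner and then show that one can be chosen invertible. For a parallel pair of frames put
$$\cT=\{t\in A\mid ts'=\eps(s')t\text{ for all }s'\in S'\}.$$

\begin{lemma}\label{l:intertwine}
If the pair is parallel and $A\ne0$, then $\cT\ne0$.
\end{lemma}

\begin{proof}
The set $\cT$ does not depend on the $x_i'$, so we may translate them to have $N'=N$. Put $J_{ji}=\partial_j(x_i')$. Applying $\partial_j$ to $x_i's'=s'x_i'$ gives
\begin{equation}\label{e:jac}
J_{ji}s'=\eps(s')J_{ji}+\partial_j(s')x_i'\qquad(s'\in S').
\end{equation}
Applying $\eps$ shows that the matrix $(\eps(J_{ji}))$ has entries in $Z$. It is the transition matrix between two bases of the right $A/N$-module $N/N^2$. So it is invertible, its inverse also has entries in $Z$, and $n=n'$. After a $Z$-linear change of the $x_i'$ it is the identity matrix.

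Fix $j$ and choose $i\ne j$, which is possible since $n\ge2$. Then $J_{ji}$ lies in $N=\bigoplus_kAx_k'$. Let $w_j\in A$ be its coefficient at $x_i'$. Comparing the coefficients at $x_i'$ in \eqref{e:jac} gives
$$\partial_j(s')=w_js'-\eps(s')w_j.$$
Hence $t=1-\sum_jx_jw_j\ne0$ satisfies
$$ts'-\eps(s')t=s'-\eps(s')-\sum_jx_j\partial_j(s')=0.\qedhere$$
\end{proof}

\begin{proposition}\label{p:conj}
If $A$ is central and the pair is parallel, then there is a unit $u\in A$ with $uR'u^{-1}=R$ and $uS'u^{-1}=S$.
\end{proposition}

\begin{proof}
Translating the $x_i'$ by scalars, we may assume that $N=N'$. The space $\cT$ is an $R$-$R'$-bimodule. For $t\in\cT$ the element $\eps(t)$ commutes with $S$, so it is a scalar. If it is zero, then $t=\sum_jx_j\partial_j(t)$, and all $\partial_j(t)$ lie in $\cT$ by uniqueness of this expansion.

Choose $0\ne u\in\cT$ of least degree in the $x_j$. Then $\eps(u)\ne0$, say $\eps(u)=1$. For $0\ne t\in\cT$ we have $t-\eps(t)u=\sum_jx_jt_j$, where the $t_j\in\cT$ have smaller degree than $t$. By induction $\cT=Ru$. The same argument, with the degree in the $x_k'$ and the expansion $N=\bigoplus_kAx_k'$, gives $\cT=vR'$ for some $v$.

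Write $v=ru$, $u=vr'$ and $ur'=r_1u$ with $r,r_1\in R$ and $r'\in R'$. Then $u=rr_1u$. The element $u$ is not a zero divisor, since it is invertible as a formal power series in the $x_j$. So $rr_1=1$, and $r$ is a nonzero scalar. Therefore $Ru=uR'$.

The maps $\eps|_{S'}$ and $\eps'|_S$ are mutually inverse. Exchanging the frames, we find $u'\in1+N$ with $u'\eps(s')=s'u'$ for $s'\in S'$ and $R'u'=u'R$. Then $p=uu'$ commutes with $S$, so $p\in R$. Moreover $\eps(p)=1$ and $Rp=pR$. Let $w$ be the leading word of $p$. From $px_i\in Rp$ we see that both $wx_1$ and $wx_2$ end in $w$. So $w$ is empty and $p=1$. As $u$ is not a zero divisor, it is invertible, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
(a) We have two frames of one algebra, with $R'\cong R$. By Theorem \ref{t:dichotomy} we may assume that they are parallel or transversal. In the first case $S'\cong A/N\cong S$. In the second, Lemma \ref{l:flip} gives $S'\cong R\otimes S_0\cong S$.

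(b), (c) Let $\varphi$ be an automorphism, and put $R'=\varphi(R)$ and $S'=\varphi(S)$. There are no nontrivial central idempotents, so the pair is parallel or transversal. In the second case let $\tau$ be the flip that exchanges $x_i$ with $\eps(x_i')$ and fixes $S_0$. By Lemma \ref{l:flip} the pair belonging to $\tau\varphi$ is parallel. Since the inner automorphisms form a normal subgroup, it suffices to treat parallel pairs.

If $S$ is central, Proposition \ref{p:conj} shows that $a\mapsto u\varphi(a)u^{-1}$ maps $R$ onto $R$ and $S$ onto $S$. If $S$ is a domain, take $0\ne t\in\cT$ and compare degrees in $ts'=\eps(s')t$. This gives $S'\subseteq S$, and so $S'=S$. With $\beta=\varphi|_S$, the automorphism $\varphi\circ({\rm id}\otimes\beta)^{-1}$ fixes $S$ pointwise. It therefore restricts to an automorphism of the centralizer $Z\langle x_1,\dots,x_n\rangle$ of $S$.
\end{proof}

\begin{corollary}
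If $R_1,\dots,R_k$ are free algebras of finite ranks at least two, then every automorphism of $A=R_1\otimes\cdots\otimes R_k$ permutes the subalgebras $R_i$.
\end{corollary}

\begin{proof}
We show by induction on $k$ that in any frame $A=R'\otimes S'$ the algebra $R'$ is one of the $R_i$. The algebra $A$ is central and its units are scalars. Compare the given frame with $A=R_1\otimes S$, where $S=R_2\otimes\cdots\otimes R_k$. If the pair is parallel, then $R'=R_1$ by Proposition \ref{p:conj}. If it is transversal, then Lemma \ref{l:flip} and Proposition \ref{p:conj} show that $R'=\eps(R')$ is a tensor factor of $S$.
\end{proof}

\section{Group algebras}\label{s:group}

To apply Theorem \ref{t:general} to a group algebra one needs to know its tensor factors. Carlson and Kov\'acs \cite{CK} asked whether the modular group algebra of a directly indecomposable finite $p$-group can factor; see also \cite{GRS}. For infinite groups, a trivial center allows a short argument. Let $\omega$ be the augmentation ideal of $F[G]$.

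\begin{theorem}
Suppose that all nontrivial conjugacy classes of $G$ are infinite and that $\bigcap_k\omega^k=0$. If $F[G]=R\otimes S$, then $G=G_1\times G_2$ with $R\cong F[G_1]$ and $S\cong F[G_2]$.
\end{theorem}

The condition on $\omega$ holds for residually torsion-free nilpotent groups in characteristic $0$, and in characteristic $p$ for groups that are residually finite $p$-groups \cite{Pas}.

\begin{proof}
Since $F[G]$ is central, so are $R$ and $S$. Let $\chi$ be the augmentation and $\fm=\omega\cap R$. Let $\pi={\rm id}\otimes\chi$ and $\rho=\chi\otimes{\rm id}$ be the projections onto $R$ and $S$. Define a homomorphism $\delta:F[G]\to R\otimes R$ by $\delta(g)=\pi(g)\otimes\pi(g)$. Then $({\rm id}\otimes\chi)\delta=(\chi\otimes{\rm id})\delta=\pi$.

Take $s\in\omega\cap S$ and put $t=\delta(s)$. Then $(\chi\otimes{\rm id})(t)=0$, and $t$ commutes with $\delta(r)\in r\otimes1+R\otimes\fm$ for every $r\in R$. Suppose that $t\in R\otimes\fm^k$ with $k\ge0$. Its class in $R\otimes(\fm^k/\fm^{k+1})$ commutes with $R\otimes1$, so it lies in $1\otimes(\fm^k/\fm^{k+1})$. This class is killed by $\chi\otimes{\rm id}$, so it is zero. By induction $t=0$.

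Thus $\delta=\delta\circ\pi$, and every $a\in\pi(G)$ satisfies $\delta(a)=a\otimes a$. Distinct nonzero elements with this property are linearly independent. So $\pi$ induces an isomorphism $F[G/G_2]\to R$, where $G_2=\{g\mid\pi(g)=1\}$. Likewise $\rho$ induces an isomorphism $F[G/G_1]\to S$, where $G_1=\{g\mid\rho(g)=1\}$. From $\ker\pi+\ker\rho=\omega$ we get $G=G_1G_2$.

The endomorphism $g\mapsto\pi(g)\rho(g)$ of $F[G]$ induces the identity on $\omega/\omega^2$, and hence on each $\omega^k/\omega^{k+1}$. It is therefore injective, so $G_1\cap G_2=1$.
\end{proof}

\end{document}
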